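# Subexponentially many form factors for the N-th rank QED polarization tensor: Optimal gauge invariant decomposition in four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feal, Tarasov and Venugopalan [1] reduced the off-shell $N$-th rank QED polarization tensor to "head" form factors whose number grows exponentially with $N$. We show that in four dimensions $\exp[(c+o(1))N^{2/3}]$ form factors suffice, with $c=3(3\zeta(3))^{1/3}\simeq4.60$. The decomposition has no kinematic singularities, is gauge invariant term by term, and holds at any loop order. We prove that $c$ is optimal among such decompositions, and give a worldline representation of the one-loop form factors. Counting permuted copies separately, the minimal number of gauge invariant structures is asymptotic to $\kappa\Lambda^N/N^2$ with $\Lambda=1+(1+3^{1/3})^3$, compared with $(N-1)^N$ heads. In generic dimension, every singularity-free decomposition needs at least of order $(2.9557\ldots)^N/\sqrt N$ form factors. This is also the true growth of the heads, and corrects the estimate $e^{N-1}/\sqrt N$ of [1]. If kinematic poles are allowed, we find the exact minimum for every even $N\ge4$.

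## 1 Introduction

In [1], Feal, Tarasov and Venugopalan carried the analysis of light-by-light scattering by Karplus and Neuman [2] over to $N$ photons, using the worldline formalism [3]. Their form factors are the heads, the coefficients of the $(N-1)^N$ tensors built from momenta alone. Ward identities supply the other coefficients without any division by kinematic invariants. Bose symmetry then leaves 6, 40 and 291 heads for $N=4,6,8$. This number grows exponentially, and the tensors that multiply individual heads are in general not gauge invariant.

A decomposition that is both gauge invariant term by term and free of kinematic singularities is known as a Bardeen–Tung–Tarrach (BTT) decomposition [4]. Such decompositions have been constructed case by case. For four off-shell photons, Colangelo, Hoferichter, Procura and Stoffer found one with 54 structures [5], and Eichmann, Fischer and Heupel analyzed the permutation multiplets [6]. In the worldline formalism, a manifestly transverse integrand exists for all $N$ [7], and the four-photon amplitude has been reduced to five structures up to permutations [8]. Both constructions introduce kinematic denominators. To our knowledge, [1] gives the smallest singularity-free set available for general $N$.

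Here we reduce the exponential count to a subexponential one, within the more demanding BTT class, and prove a matching lower bound. The mechanism is specific to fixed dimension. Scalar products $k_i\cdot k_j$ can be absorbed into form factors, so the structures need only be classified modulo these products. In four dimensions, complex momenta whose scalar products all vanish lie in a two-dimensional null plane. The count thereby becomes a problem about partitions in two variables.

Several tools are borrowed. Treating vertices as a module over the invariants is familiar from on-shell work [9], and counting them by group integrals is standard for operator bases [10]. Derivatives along a null plane were used for conformal primaries in [11]. Appendix B is an elementary instance of the Kempf–Lascoux–Weyman method [12].

Section 2 constructs the decomposition and its worldline form factors, and Section 3 derives the sharp asymptotics. Section 4 compares with the heads in generic dimension and treats decompositions with poles. Section 5 summarizes. Two algebraic steps are proved in the appendices.

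## 2 Gauge invariant decomposition of the $N$-th rank polarization tensor

### 2.1 Form factors and the main result

We work in Euclidean space and contract all indices with formal polarization vectors. A tensor is then an $O(d)$-invariant function $t(k;e)$, linear in each of $e_1,\dots,e_N$ and defined on $K\equiv\sum_ik_i=0$. No on-shell condition is imposed. The tensor is transverse if it vanishes under each replacement $e_i\to k_i$. A permutation $\sigma\in S_N$ acts on the pairs $(k_i,e_i)$. In view of Furry's theorem, we take $N\geq 4$ even unless stated otherwise.

Let $A$ be the ring of polynomials in the momenta modulo $K$. Let $R\subset A$ be the subring generated by the $k_i\cdot k_j$, and let $M$ be the $R$-module of polynomial transverse tensors. A *decomposition with $r$ form factors* is a fixed list of tensors $t_1,\dots,t_r$ such that every Bose symmetric $\Pi\in M$ has the form

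$$
\Pi=\sum_{a=1}^r\sum_{\sigma\in S_N}\sigma(h_a\,t_a) \tag{2.1}
$$

with scalar functions $h_a$. We call it

- *rational* if $h_a$ and $t_a$ may be rational in the momenta;
- *regular* if they are polynomial;
- *BTT* if it is regular and each $t_a$ is transverse.

The head decomposition of [1] is regular. For $d=4$, let $\mu_N$ be the least $r$ in a BTT decomposition. Let $\nu_N$ be the least number of tensors generating $M$ over $R$, with permuted copies counted separately.

**Theorem 1.** *Let $c=3(3\zeta(3))^{1/3}$ and $\Lambda=1+(1+3^{1/3})^3\simeq15.57$. In four dimensions,*

$$
\mu_N\le e^{cN^{2/3}}+O\big(N^9e^{2\pi\sqrt N}\big),\qquad
\lim_{N\to\infty}\frac{\ln\mu_N}{N^{2/3}}=c,\qquad
\nu_N\sim\kappa\,\frac{\Lambda^N}{N^2}, \tag{2.2}
$$

*where $\kappa\simeq0.020$ is given in Eq. (3.8).*

Our structures will generate all of $M$, so they apply term by term to a Taylor series. They also apply locally to tensors with holomorphic coefficients: by flatness, the holomorphic solutions of a linear system with polynomial coefficients are locally generated by its polynomial solutions. The decomposition is therefore independent of the loop order.

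### 2.2 From field strengths to harmonic polynomials

Let $V=\mathbb C^4$ and $F_i^{\mu\nu}=k_i^\mu e_i^\nu-k_i^\nu e_i^\mu$. Products of one component of each $F_i$ span $\mathcal F=(\Lambda^2V)^{\otimes N}$. Let $\mathcal B$ be the sum of the $N$ spaces obtained by replacing one factor by $\Lambda^3V$. The Bianchi identities $k_i\wedge F_i=0$ define a map $\beta:\mathcal B\otimes A\to\mathcal F\otimes A$. Appendix A shows that

$$
M=\operatorname{coker}\big[\beta:(\mathcal B\otimes A)^{O(4)}\to(\mathcal F\otimes A)^{O(4)}\big]. \tag{2.3}
$$

Thus every transverse tensor is built from field strengths, and the Bianchi identities give all the relations.

Let $R_+$ be the ideal of $R$ generated by the $k_i\cdot k_j$, and put $X=M/R_+M$. By induction on the degree, homogeneous tensors generate $M$ if their images span $X$. Conversely, any generating set spans $X$. Hence $\nu_N=\dim X$. If a generating set consists of $r$ orbits of $S_N$, averaging the expansion of $\Pi$ over permutations gives Eq. (2.1).

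The space $X$ is the cokernel (2.3) with $A$ replaced by $\mathcal H=A/R_+A$. To describe it, write for each photon

$$
k=\begin{pmatrix}u_1&u_2\\v_1&v_2\end{pmatrix},\qquad
e=\begin{pmatrix}a_1&a_2\\b_1&b_2\end{pmatrix},\qquad k^2=\det k .
$$

The group $SU(2)_L$ mixes the rows and $SU(2)_R$ mixes the columns. The group $GL(U)$, with $U=\mathbb C^{N-1}$, mixes the independent momenta. We use the classical decomposition of harmonic polynomials [13],

$$
\mathcal H=\bigoplus_\lambda\,[\lambda]\otimes S_\lambda U. \tag{2.4}
$$

Here $\lambda$ runs over Young diagrams with at most four boxes in the first two columns together, and $[\lambda]$ and $S_\lambda U$ are the corresponding irreducible representations of $O(4)$ and $GL(U)$. Each summand is generated under $O(4)$ by polynomials of total degrees $\lambda_1,\dots,\lambda_4$ in the components $u_1,u_2,v_1,v_2$. For a diagram with exactly two rows, $[\lambda]$ consists of the spins $(\frac{\lambda_1+\lambda_2}2,\frac{\lambda_1-\lambda_2}2)$ and their mirror image.

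Call $\lambda$ a *hook* if $\lambda_2\le1$. Every other diagram in Eq. (2.4) has exactly two rows.

Let $\mathcal H_L$ be the quotient ring of $A$ that retains, in degree $D$, only the maximal left spin $D/2$. It is a quotient of $\mathcal H$. By the Cauchy formula,

$$
\mathcal H_L=\bigoplus_{\lambda_1\ge\lambda_2\ge0}\big(\tfrac{\lambda_1+\lambda_2}2,\tfrac{\lambda_1-\lambda_2}2\big)\otimes S_\lambda U .
$$

Let $\mathcal H_R$ be its mirror image, and define

$$
Y=\operatorname{coker}\big[\beta:(\mathcal B\otimes\mathcal H_L)^{SO(4)}\to(\mathcal F\otimes\mathcal H_L)^{SO(4)}\big].
$$

If $X_{\rm h}$ and $Y_{\rm h}$ denote the images of the hook summands, then as representations of $S_N$

$$
X/X_{\rm h}\cong Y/Y_{\rm h}. \tag{2.5}
$$

To see this, note that $Y$ can equally be defined with $O(4)$ invariants and $\mathcal H_L\oplus\mathcal H_R$. The map $\mathcal H\to\mathcal H_L\oplus\mathcal H_R$ commutes with $\beta$ and is an isomorphism on diagrams with exactly two rows. Multiplication by a momentum adds one box, so $\beta$ can reach a non-hook only from such a diagram. Both sides of Eq. (2.5) are therefore cokernels of the same map.

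### 2.3 The tensor structures

The six components of a field strength are

$$
f=u_1a_2-u_2a_1,\qquad \phi_{\alpha\gamma}=u_\alpha b_\gamma-v_\gamma a_\alpha,\qquad \bar f=v_1b_2-v_2b_1 .
$$

Assign *charge* $+1$ to $u,a$ and $-1$ to $v,b$. Define the *letters*

$$
\bar f,\qquad p(u)\,f,\qquad \sum_\alpha\frac{\partial p'(u)}{\partial u_\alpha}\,\phi_{\alpha\gamma}\quad(\gamma=1,2), \tag{2.6}
$$

where $p$ is any monomial in $u_1,u_2$ and $p'$ is any nonconstant monomial. There is one letter of charge $-2$, and there are $3(w+1)+\delta_{w0}$ letters of each charge $w\ge0$. We need two families of products.

- A *planar word* is a product of one letter for each photon, with total charge zero.
- A *collinear word* is a product of one component of each $F_i$ and a monomial in the momenta, in which all but at most three factors are components of type $u_1$.

For a word $W$, define

$$
t_W(k;e)=\int_{O(4)}dg\;W(gk;ge). \tag{2.7}
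$$

This is a polynomial contraction of field strengths and momenta, so it belongs to $M$.

The generators described after Eq. (2.4) show that averages of collinear words span $X_{\rm h}$. Their $SO(4)$ averages likewise span $Y_{\rm h}$. Appendix B shows that averages of planar words span the quotient (2.5). Consequently, **the tensors (2.7) generate $M$, and one form factor for each permutation class of words suffices.**

Appendix B also gives the character of $Y$. If $\sigma$ has $n_m$ cycles of length $m$, then

$$
\operatorname{tr}_Y\sigma=[q^0]\int_{SU(2)}dg\,(1-q^2)\det(1-qg)\prod_m\ell(q^m,g^m)^{n_m}, \tag{2.8}
$$

where $[q^0]$ extracts the constant term of the Laurent series at $q=0$, and

$$
\ell(q,g)=q^{-2}+1+\frac{(\operatorname{tr}g)^2-1}{\det(1-qg)}. \tag{2.9}
$$

### 2.4 Worldline master formula for the form factors

With the momentum-conserving delta function removed, the one-loop tensor is [3]

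$$
\Pi=-\frac{2g^N}{(4\pi)^2}\int_0^\infty\frac{dT}{T^3}e^{-m^2T}\Big\langle\prod_i\mathcal V_i\Big\rangle,\qquad
\mathcal V_i=\int_0^1d\tau\,\big[-ie_i\cdot\dot y+T\,e_i\cdot\psi\;k_i\cdot\psi\big]e^{ik_i\cdot y},
$$

where $g$ now denotes the electric charge. The $y$ and $\psi$ propagators are $-TG^B_{ij}$ and $G^F_{ij}$, with

$$
G^B_{ij}=|\tau_i-\tau_j|-(\tau_i-\tau_j)^2-\tfrac16,\qquad G^F_{ij}=\operatorname{sign}(\tau_i-\tau_j).
$$

We expose the field strengths using the Fock–Schwinger gauge, as in [14]. Integration by parts around the loop gives

$$
\frac d{d\eta}\oint\eta\,e\cdot\dot y\,e^{i\eta k\cdot y}=i\eta\oint y\cdot F\cdot\dot y\,e^{i\eta k\cdot y},
$$

and hence

$$
\mathcal V_i=\int_0^1d\tau\Big[\int_0^1\eta\,d\eta\;y\cdot F_i\cdot\dot y\,e^{i\eta k_i\cdot y}-\frac T2\,\psi\cdot F_i\cdot\psi\,e^{ik_i\cdot y}\Big].
$$

Let $I$ be the set of photons for which the first term is chosen, and put $\eta_i=1$ for $i\notin I$. For $i,j\in I$, define in the space of pairs $(y,\dot y)$

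$$
\mathcal G_{ij}=-\begin{pmatrix}1&\partial_j\\\partial_i&\partial_i\partial_j\end{pmatrix}G^B_{ij},\qquad
\mathbb F_{ij}=\delta_{ij}\begin{pmatrix}0&F_i\\-F_i&0\end{pmatrix},\qquad
\xi_i=\sum_{l=1}^N\eta_lk_l\begin{pmatrix}G^B_{il}\\\dot G^B_{il}\end{pmatrix}.
$$

Here $\dot G^B_{il}=\partial_iG^B_{il}$ and $\dot G^B_{ii}=0$. The blocks $\mathcal G_{ii}$ drop out because $\operatorname{tr}F_i=0$. After exponentiating the bilinears, both path integrals are Gaussian. The $T$ integral then gives

$$
\Pi=-\frac{2g^N}{(4\pi)^2}\sum_I\sum_{n=0}^{|I|}\Gamma(N+n-2)\int_0^1d^N\tau\int_0^1\prod_{i\in I}\eta_i\,d\eta_i\;\frac{P_{I,n}}{\mathcal D^{\,N+n-2}}, \tag{2.10}
$$

with $\mathcal D=m^2-\frac12\sum_{i,j}\eta_i\eta_jG^B_{ij}\,k_i\cdot k_j$ and

$$
P_{I,n}=\frac{\det_{I^c}^{1/2}(1+G^FF)}{\det_I^{1/2}(1-\mathcal G\mathbb F)}\;\frac1{n!}\Big[-\frac12\,\xi^T\mathbb F(1-\mathcal G\mathbb F)^{-1}\xi\Big]^n\,\bigg|_{\text{linear in each }F_i}. \tag{2.11}
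$$

As a polynomial in momenta and polarizations, each $P_{I,n}$ lies in $M$.

Choose one tensor $t_a$ from each class of words. The map $(h_{a\sigma})\mapsto\sum\sigma(h_{a\sigma}t_a)$ is onto $M$ and is finite dimensional in each degree. Averaging a linear right inverse over $S_N$ gives linear maps $\pi_a:M\to R$ with

$$
P=\sum_{a,\sigma}\sigma\big[\pi_a(\sigma^{-1}P)\,t_a\big].
$$

These maps depend only on $N$. Relabeling the integration variables shows that **the one-loop form factor $h_a$ is Eq. (2.10) with $P_{I,n}$ replaced by $\pi_a(P_{I,n})$.** The integrals remain unordered. Since $-G^B$ is a covariance, $\mathcal D\ge m^2$. For $m>0$, the form factors are therefore analytic at all real Euclidean momenta, including soft and linearly dependent ones.

## 3 Large $N$ asymptotics: proof of optimality

### 3.1 Counting the words

Define the *level* of a letter as its charge plus two. The letter $\bar f$ has level zero, and there are at most $3n$ letters of each level $n\ge2$. A class of planar words is determined by its multiset of letters other than $\bar f$, whose levels sum to $2N$. For any $t>0$, the number of classes is thus at most

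$$
e^{2Nt}\prod_{n\ge1}(1-e^{-nt})^{-3n}
=\exp\Big[2Nt+\sum_{m\ge1}\frac3{4m\sinh^2(mt/2)}\Big]
\le\exp\Big[2Nt+\frac{3\zeta(3)}{t^2}\Big]. \tag{3.1}
$$

At $t^3=3\zeta(3)/N$, the right side equals $e^{cN^{2/3}}$.

For collinear words, use the rotation under which $u_1,u_2,v_1,v_2$ have weights $1,0,0,-1$. A field strength has two components of each weight $1,0,-1$. Only words of total weight zero survive averaging, and these contain at most $N+3$ factors of type $u_1$. There are at most $(3N+1)^3$ choices of the remaining momentum factors. For $0<q<1$, the number of surviving words is therefore at most

$$
(3N+1)^3q^{-3}\Big[\frac{2(q^{-1}+1+q)}{1-q}\Big]^N,\quad\text{which is } O(N^3\,13^N)\text{ at }q=\tfrac25. \tag{3.2}
$$

To count classes, first ignore those remaining factors. The photons without a factor $u_1$ give at most $(N+1)^6$ multisets. The others form a six-colored partition of an integer at most $N+3$. There are at most $e^{(N+3)t+\pi^2/t}$ of these, for any $t>0$. Optimizing $t$ and restoring the remaining factors bounds the number of classes by

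$$
O\big(N^9e^{2\pi\sqrt N}\big). \tag{3.3}
$$

This proves the first statement of Theorem 1.

### 3.2 The lower bound

Reduce any BTT decomposition (2.1) modulo $R_+M$. It shows that the $r$ tensors $\sum_\sigma\sigma t_a$ span the symmetric subspace $X^{S_N}$. The dimension of $Y_{\rm h}^{S_N}$ is bounded by Eq. (3.3), so Eq. (2.5) gives

$$
\mu_N\ge\dim X^{S_N}\ge\dim Y^{S_N}-e^{O(\sqrt N)}. \tag{3.4}
$$

Averaging Eq. (2.8) over $S_N$ replaces the product of $\ell$'s by the character of the $N$-th symmetric power. Grade by level and omit the letters $\bar f$. The restriction to at most $N$ other letters is automatic through level $2N$. The term $1$ in Eq. (2.9) contributes $(1-q^2)^{-1}$, which cancels the prefactor. Thus, for all $N\ge3$, even or odd,

$$
\dim Y^{S_N}=[q^{2N}]\mathcal A(q),\qquad
\mathcal A(q)=\int_{SU(2)}dg\,\frac{\det(1-qg)}{\prod_{n\ge2}\det(1-q^n\rho_n(g))}, \tag{3.5}
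$$

where $\rho_n=\mathbf3\otimes\operatorname{Sym}^{n-2}\mathbf2$ has dimension $3(n-1)$. The substitution $g\to-g$ shows that $\mathcal A$ is even.

Put $q=e^{-t}$ and let $g$ have eigenvalues $e^{\pm i\theta}$. The eigenvalues of $\rho_n(g)$ are $e^{ij\theta}$ with $|j|\le n$, symmetric under $j\to-j$. The integrand is therefore positive. The reciprocal of its denominator is largest at $\theta=0$, where its logarithm is $3\zeta(3)/t^2+O(1/t)$. For $0\le\theta\le t^2$, this logarithm decreases by at most

$$
\sum_n3n\,\frac{n\theta}{e^{nt}-1}=O(1/t).
$$

This range has Haar measure of order $t^6$, and $(1-q)^2\le\det(1-qg)\le4$. It follows that $\ln\mathcal A(e^{-t})\sim3\zeta(3)/t^2$.

The Hardy–Ramanujan Tauberian theorem [15] states that, if $a_n\ge0$ and $\ln\sum a_ne^{-nt}\sim C/t^2$, then $\ln\sum_{n\le x}a_n\sim3C^{1/3}(x/2)^{2/3}$. Changing finitely many coefficients has no effect on this statement. With $a_{2N}=\dim Y^{S_N}$, we obtain

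$$
\ln\sum_{n\le2N}a_n\sim cN^{2/3}. \tag{3.6}
$$

It remains to pass from the sum to its last term. Let $\mathcal L'$ be the part of the one-photon module (B.1) of positive level. The two components of the total momentum act on $\operatorname{Sym}\mathcal L'$ as derivations. Let $b_n$ count the $SU(2)_R$ singlets of level $n$ modulo the images of these derivations. Taking $S_N$ invariants in Eq. (B.2) gives $a_{2N}=b_{2N}-b_{2N-2}$.

By duality, $b_n$ is the dimension at level $n$ of a ring $\mathcal I$. This is the subring of $\operatorname{Sym}\mathcal L'^*$ consisting of singlets killed by the transposed derivations. The singlet variable $\omega$ of level two belongs to $\mathcal I$, and $\omega p\in\mathcal I$ implies $p\in\mathcal I$. Hence $\mathcal I/\omega\mathcal I$ embeds in a polynomial ring and has no zero divisors. Its dimension at level $2N$ is $a_{2N}$.

The square of the level-two triplet is a nonzero element of level four. If there is a nonzero element of level $n_0\equiv2\pmod4$, fix one; otherwise put $n_0=0$. Multiplication by these elements is injective. For even $N$ it gives $a_{2N}\ge a_n$ for all $n\le2N-n_0$. Equation (3.6) now yields $\ln a_{2N}\sim cN^{2/3}$. Together with Eq. (3.4), this proves the second statement of Theorem 1.

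### 3.3 The total number of structures

Equations (2.5) and (3.2) give $\nu_N=\dim Y+O(N^3\,13^N)$. From Eq. (2.8),

$$
\dim Y=\oint\frac{dq}{2\pi iq}\int_0^\pi\frac2\pi\sin^2\theta\,d\theta\;(1-q^2)(1-2q\cos\theta+q^2)\,\ell^N. \tag{3.7}
$$

Put $s=3^{1/3}$. At $\theta=0$ we have $\ell=q^{-2}+1+3(1-q)^{-2}$, whose minimum on $(0,1)$ is $\Lambda$, attained at $q_0=1/(1+s)$.

Take the contour $q=q_0e^{i\varphi}$. The expansion of $\ell$ has nonnegative coefficients and contains $1$ and $qe^{\pm i\theta}$. Thus $|\ell|=\Lambda$ only at $(\varphi,\theta)=(0,0)$ and $(\pi,\pi)$, which contribute equally. Near the first point,

$$
\ln\frac\ell\Lambda=-\frac{\gamma_1\varphi^2+\gamma_2\theta^2}2+\cdots,\qquad
\gamma_1=\frac{6(1+s)^3}{s\Lambda},\qquad
\gamma_2=\frac{2(1+s)^2(4+s+s^2)}{s^2\Lambda}.
$$

Laplace's method gives $\dim Y\sim\kappa\Lambda^N/N^2$, with

$$
\kappa=\frac{2(1-q_0^2)(1-q_0)^2}{\pi\,\gamma_1^{1/2}\gamma_2^{3/2}}. \tag{3.8}
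$$

Since $\Lambda>13$, the proof of Theorem 1 is complete.

## 4 Correspondence with the head form factors

We now turn to generic dimension, $d\ge2N$, where the tensor algebra is that of dimensional regularization. The variables $x_{ij}=e_i\cdot k_j$ ($j\ne i$) and $w_{ij}=e_i\cdot e_j$ are then independent over $R$. Heads are the coefficients of monomials containing no $w_{ij}$. Let $o_N$ be their number up to permutations.

**Theorem 2.** *Let $\rho^{-1}=2.9557\ldots$ be Otter's constant. In generic dimension, the least number $r_N$ of form factors in a regular decomposition satisfies*

$$
(\rho+o(1))\,o_N\le r_N\le o_N,\qquad o_N\sim C_0\,\frac{\rho^{-N}}{\sqrt N},\quad C_0\simeq0.150 .
$$

### 4.1 Reconstruction from heads for all $N$

The upper bound is the reconstruction asserted in [1] and carried out there for $N=2,4$. We supply a proof for general $N$. Let $\Pi_p$ be the part of $\Pi$ of degree $p$ in $w$. The Ward identities read

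$$
\mathsf V_i\Pi_p=-\sum_{j\ne i}k_i\cdot k_j\,\frac{\partial\Pi_{p-1}}{\partial x_{ij}},\qquad
\mathsf V_i=\sum_{j\ne i}x_{ji}\frac\partial{\partial w_{ij}}. \tag{4.1}
$$

Suppose that a polynomial $Q(x,w)$ is multilinear in the polarizations of a subset $B$ of the photons, has degree $p\ge1$ in $w$, and is killed by $\mathsf V_i$ for all $i\in B$. We show that $Q=0$ by induction on $|B|$. The case $|B|<2p$ is trivial.

Regard $x_{ji}$ as having degree one in $k_i$. Each $\mathsf V_i$ is homogeneous for these degrees, so we may take $Q$ homogeneous. Its total degree is $|B|-2p<|B|$, so some $k_i$ with $i\in B$ is absent. Then $\mathsf V_iQ=0$ forces $\partial Q/\partial w_{ij}=0$ for every $j$. Thus $Q=\sum_lx_{il}Q_l$, and each $Q_l$ satisfies the hypothesis for $B\setminus\{i\}$.

The combined map $\mathsf V=(\mathsf V_1,\dots,\mathsf V_N)$ is therefore injective for $p\ge1$. In the monomial basis it has the constant, permutation-equivariant left inverse $(\mathsf V^T\mathsf V)^{-1}\mathsf V^T$. Iterating Eq. (4.1) gives a regular decomposition with $o_N$ form factors.

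### 4.2 Growth of the heads and a lower bound

Place the momenta at the vertices of a regular simplex, with $k_i^2=N-1$ and $k_i\cdot k_j=-1$. All permuted copies of $h_a$ then have the same value. By Eq. (2.1), the values of Bose symmetric transverse tensors at this point span a space of dimension at most $r$.

Consider the transverse tensors $\prod_i(k_i\cdot F_i\cdot k_{j_i})$ with $j_i\ne i$. At the simplex, the $i$-th factor is $e_i\cdot((N-1)k_{j_i}+k_i)$. These $N-1$ linear forms obey only one relation, that their sum vanishes. The trace of $\sigma$ on the span of the products is therefore $\prod_m(\operatorname{fix}\sigma^m-2)^{n_m}$, where $\operatorname{fix}$ counts fixed points. Define

$$
Z_N(z)=\frac1{N!}\sum_\sigma\prod_m(\operatorname{fix}\sigma^m+z)^{n_m}.
$$

Then $r_N\ge Z_N(-2)$, while the Burnside formula of [1] is $o_N=Z_N(-1)$.

For an integer $z\ge0$, $Z_N(z)$ counts maps from $N$ unlabeled points to themselves and $z$ labeled sinks. Let $\mathcal T(x)$ be the generating function of unlabeled rooted trees. Each sink carries a forest, counted by $\mathcal T(x)/x$. Combining this with Read's formula for $z=0$ [16] gives

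$$
\sum_NZ_N(z)\,x^N=\Big(\frac{\mathcal T(x)}x\Big)^z\prod_{n\ge1}\frac1{1-\mathcal T(x^n)}. \tag{4.2}
$$

The coefficients on both sides are polynomials in $z$, so the identity holds for every $z$.

The function $\mathcal T(x)/x=\exp\sum_n\mathcal T(x^n)/n$ has no zeros. The only dominant singularity of $\mathcal T$ is at $\rho$, where $\mathcal T=1-b\sqrt{1-x/\rho}+\cdots$ with $b\simeq1.5595$ [17]. Singularity analysis gives

$$
Z_N(z)\sim\frac{\rho^{-z}}{b\sqrt\pi}\prod_{n\ge2}\frac1{1-\mathcal T(\rho^n)}\;\frac{\rho^{-N}}{\sqrt N}, \tag{4.3}
$$

which proves Theorem 2.

The asymptotics of unlabeled maps is classical [18]. It shows that, although the exact orbit counts in [1] are correct, the estimate $e^{N-1}/\sqrt N$ is not. The two are close at $N=12$, but at $N=34$ the tabulated count [16] is about seven times that estimate. The lower bound shows that no other regular decomposition in generic dimension can attain it.

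### 4.3 The exact minimum when poles are allowed

Let $\Delta_N$ be the dimension of the space of transverse tensors over rational functions of the invariants.

In generic dimension, substitute $\hat e_i=e_i-k_i(e_i\cdot k_i)/k_i^2$ for $e_i$. The only relations among the resulting variables are $\sum_{j\ne i}\hat x_{ij}=0$, so

$$
\Delta_N=\sum_p\binom N{2p}(2p-1)!!\,(N-2)^{N-2p}.
$$

In four dimensions, generic momenta span spacetime for $N\ge6$, and $\Delta_N=3^N$. For $N=4$, the direction normal to the momenta must occur an even number of times, which gives $16+24+1=41$.

**Theorem 3.** *The least number of form factors in a rational decomposition is $\lceil\Delta_N/N!\rceil$. In generic dimension this is asymptotic to $e^{N-3/2}/\sqrt{2\pi N}$, and it is attained with poles only at $k_i^2=0$ and $k_i^2=k_j^2$.*

The proof is an explicit Galois descent; bases of symmetric tensors were used for $N=4$ in [6]. Let $\omega_1,\dots,\omega_{N!}$ be a basis of the span $\Omega$ of the Vandermonde polynomial in the variables $k_i^2$ and all its derivatives. This space carries the regular representation of $S_N$, and it generates the polynomials in the $k_i^2$ over the symmetric ones [19]. The matrix $(\sigma\omega_j)$ is thus invertible whenever the $k_i^2$ are distinct. Its inverse defines functions $\omega_j^*$ with

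$$
\sum_\sigma\sigma(\omega_j\omega_l^*)=\delta_{jl},\qquad
t=\sum_j\omega_j\sum_\sigma\sigma(\omega_j^*t)\quad\text{for every scalar or tensor }t. \tag{4.4}
$$

By the second identity, Bose symmetric tensors span the transverse space. They can be made polynomial by multiplying with symmetric polynomials. Equation (2.1) therefore requires $rN!\ge\Delta_N$.

Conversely, choose a symmetric basis and label it $B_{aj}$, with $j\le N!$ and $a\le\lceil\Delta_N/N!\rceil$, padding with zeros. Then $\Pi=\sum c_{aj}B_{aj}$ with symmetric $c_{aj}$. The first identity in Eq. (4.4) gives Eq. (2.1) with

$$
h_a=\sum_jc_{aj}\,\omega_j,\qquad t_a=\sum_j\omega_j^*B_{aj}.
$$

In generic dimension, let $\hat W$ be the constant span of the multilinear monomials in $\hat x,\hat w$. Take the $B_{aj}$ to be a basis of $(\Omega\otimes\hat W)^{S_N}$, which has dimension $\Delta_N$. Expand the scalar coefficients of $\Pi$ by Eq. (4.4) and average over $S_N$. This produces the $c_{aj}$, and only the stated poles occur. Finally, dominated convergence gives $\Delta_N/(N-2)^N\to\sum_p1/(2^pp!)=e^{1/2}$, and Stirling's formula completes the proof.

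| $N$ | 4 | 6 | 8 | 10 | 12 |
|---|---|---|---|---|---|
| Heads [1], no poles | 6 | 40 | 291 | 2273 | 18264 |
| Minimum with poles, generic $d$ | 2 | 13 | 82 | 554 | 3806 |
| Minimum with poles, $d=4$ | 2 | 2 | 1 | 1 | 1 |

These minima arise by storing $N!$ components in the permuted values of one function. A general tensor still has $\Delta_N$ independent components at a generic kinematic point. We therefore regard the singularity-free count of Theorem 1 as the more informative one.

## 5 Summary and conclusions

In four dimensions, the off-shell $N$-photon tensor has a gauge invariant, singularity-free decomposition with $\exp[(c+o(1))N^{2/3}]$ form factors, where $c\simeq4.60$ cannot be lowered. The minimal total number of structures grows as $\Lambda^N/N^2$ with $\Lambda\simeq15.57$. The corresponding counts for the heads are of order $(2.9557\ldots)^N/\sqrt N$ and $(N-1)^N$. In generic dimension, the heads are asymptotically within a factor of three of the best regular decomposition, so four-dimensional identities are essential to the gain.

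The improvement in Theorem 1 is asymptotic. Our word basis is redundant, we have not determined $\mu_N$ at small $N$, and the maps $\pi_a$ are specified by a finite linear system rather than in closed form. Optimality refers to BTT decompositions valid for every transverse Bose symmetric tensor. We leave open how much further the count can be reduced by allowing nontransverse structures, or by using identities special to one loop.

## A Ward identities in the presence of momentum conservation

That Abelian gauge invariant vertices are built from field strengths, apart from Chern–Simons terms, is known from BRST cohomology [20]. We give a direct proof that also identifies the relations.

Let $S$ be a polynomial ring in $p$ momentum components, and let $\mathfrak n$ be its ideal of positive degree. On a tensor product over $\mathbb C$ of graded $S$-modules, let $S$ act through the total momentum. For any such module $B$, the product $S\otimes B$ is free on a basis of $B$, as one sees by filtering by the degree of the first factor. The sequence

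$$
0\to\mathfrak n\otimes B\to S\otimes B\to B\to0
$$

shows that $\mathfrak n\otimes B$ is a first syzygy of $B$. Hilbert's syzygy theorem then implies:

$$
\text{a product with a factor }S\text{, or with at least }p\text{ factors }\mathfrak n\text{, is free.} \tag{A.1}
$$

Take $p=4$. For one photon, the replacement $e\to k$ gives an exact sequence $0\to Z\to V\otimes S\to\mathfrak n\to0$. Exactness of the Koszul complex identifies $Z$ with the cokernel of $\Lambda^3V\otimes S\to\Lambda^2V\otimes S$. The $N$-fold product gives an exact sequence

$$
0\to Z^{\otimes N}\to C^0\to C^1\to\cdots\to C^N\to0,
$$

where each summand of $C^j$ has $j$ factors $\mathfrak n$ and $N-j$ factors $V\otimes S$.

For $N\ge4$, every $C^j$ is free by Eq. (A.1). The sequence therefore splits and remains exact modulo $K$. In each summand of $C^1$, the inclusion $\mathfrak n\subset S$ has free cokernel, so it remains injective modulo $K$. Hence $Z^{\otimes N}/KZ^{\otimes N}$ is exactly the space of solutions of the Ward identities on $K=0$. Taking $O(4)$ invariants proves Eq. (2.3).

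## B Reduction to a null plane

This appendix holds for every $N\ge3$.

*The character.* Set $v=0$ and apply the notation of Appendix A to $S=\mathbb C[u_1,u_2]$. The Bianchi identities become

$$
u_\alpha\bar f=0,\qquad u_1\phi_{2\gamma}=u_2\phi_{1\gamma}.
$$

The one-photon complex $\Lambda^4V\to\Lambda^3V\to\Lambda^2V$ over $S$ splits according to the number of indices of type $v$. Its pieces are the Koszul resolutions of the three summands of

$$
\mathcal L=\mathbb C\bar f\;\oplus\;(\mathfrak n\otimes\mathbf2)\;\oplus\;Sf. \tag{B.1}
$$

With $q$ recording charge, the character of $\mathcal L$ is

$$
q^{-2}+\frac{\operatorname{tr}g}q\Big(\frac1{\det(1-qg)}-1\Big)+\frac{q^2}{\det(1-qg)},
$$

which simplifies to Eq. (2.9).

Take the product of the $N$ resolutions and impose $K=0$. This gives a complex $C_\bullet=E_\bullet\otimes A|_{v=0}$, with $E_0=\mathcal F$ and $E_1=\mathcal B$. Its homology is $\operatorname{Tor}^S_j(\mathcal L^{\otimes N},\mathbb C)$.

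By Eq. (A.1) with $p=2$, the only summands of $\mathcal L^{\otimes N}$ that are not free are $\bar f^{\otimes N}$ and those with $N-1$ factors $\bar f$ and one factor $\mathfrak n\otimes\mathbf2$. Their higher Tor groups have charge at most $3-2N<-2$. Thus $C_\bullet$ has no higher homology in charges $0$ and $-2$.

An $SU(2)_L$ invariant in $E_j\otimes(\text{spin }D/2)$ is determined by the coefficient of the highest weight vector of the second factor. This coefficient can be any vector of charge $-D$ in $E_j$ that is killed by the lowering operator $J_-$. Moreover, $J_-$ maps the charge $-D$ subspace onto the charge $-D-2$ subspace. Setting $v=0$ therefore gives an exact sequence of complexes

$$
0\to(E_\bullet\otimes\mathcal H_L)^{SU(2)_L}\to C_\bullet^{(0)}\xrightarrow{\,J_-\,}C_\bullet^{(-2)}\to0,
$$

where superscripts denote charge. Here $J_-$ acts only on $E_\bullet$, since its action on the momenta vanishes at $v=0$.

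Let $\mathcal L_{N,w}$ be the space of $SU(2)_R$ singlets of charge $w$ in $\mathcal L^{\otimes N}/K\mathcal L^{\otimes N}$. The homology sequence gives

$$
0\to Y\to\mathcal L_{N,0}\to\mathcal L_{N,-2}\to0. \tag{B.2}
$$

Because higher Tor groups vanish in these charges, imposing $K=0$ amounts to multiplying the character by the Koszul factor $\det(1-qg)$. Subtracting charge $-2$ from charge $0$ supplies the factor $1-q^2$. This proves Eq. (2.8).

*The spanning set.* Work in the charge-zero part of $\mathcal F\otimes\mathbb C[u]$, before imposing momentum conservation. Use the invariant Hermitian product on $\mathcal F$ and the product on polynomials for which $u_\alpha^\dagger=\partial/\partial u_\alpha$. Let $\mathcal Q$ be the span of the Bianchi relations at $v=0$.

For one photon, $p\bar f$ is orthogonal to the relations exactly when $p$ is constant. Likewise, $\sum_\alpha p_\alpha\phi_{\alpha\gamma}$ is orthogonal to them exactly when $\partial_1p_2=\partial_2p_1$. The letters (2.6) are thus a basis of the orthogonal complement, and the planar words span $\mathcal Q^\perp$.

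Let $\mathsf P$ be the orthogonal projector onto $\ker J_-$. A vector of $\ker J_-$ that is orthogonal to $\mathsf P\mathcal Q^\perp$ lies in $\mathcal Q$. Hence

$$
\ker J_-=\mathsf P\mathcal Q^\perp\oplus(\mathcal Q\cap\ker J_-).
$$

Imposing $K=0$ and averaging over $SU(2)_R$ maps $\ker J_-$ onto $Y$. This map kills the second summand, by the injectivity in Eq. (B.2). For a word $W$ of degree $D$ in the explicit momenta, Schur orthogonality shows that its $SU(2)_L$ average at $v=0$ is $\mathsf PW/(D+1)$. The $SO(4)$ averages of planar words therefore span $Y$.

Finally, the momentum polynomial in the reflection of a planar word has maximal right spin. Its image in $\mathcal H_L$ involves only one-row diagrams, which are hooks. In $Y/Y_{\rm h}$, the $O(4)$ average (2.7) thus equals half the $SO(4)$ average. The planar tensors span the quotient (2.5), as required.

## References

[1] X. Feal, A. Tarasov and R. Venugopalan, *Efficient computation of the N-th rank QED polarization tensor: Universal worldline structure of form factors*, arXiv:2603.25962.

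[2] R. Karplus and M. Neuman, Phys. Rev. **80** (1950) 380.

[3] Z. Bern and D. A. Kosower, Nucl. Phys. B **379** (1992) 451; M. J. Strassler, Nucl. Phys. B **385** (1992) 145; C. Schubert, Phys. Rept. **355** (2001) 73.

[4] W. A. Bardeen and W. K. Tung, Phys. Rev. **173** (1968) 1423; R. Tarrach, Nuovo Cim. A **28** (1975) 409.

[5] G. Colangelo, M. Hoferichter, M. Procura and P. Stoffer, arXiv:1506.01386.

[6] G. Eichmann, C. S. Fischer and W. Heupel, arXiv:1505.06336.

[7] N. Ahmadiniaz, C. Schubert and V. M. Villanueva, arXiv:1211.1821.

[8] N. Ahmadiniaz, C. Lopez-Arcos, M. A. Lopez-Lopez and C. Schubert, arXiv:2012.11791.

[9] S. D. Chowdhury et al., arXiv:1910.14392; G. Durieux et al., arXiv:2008.09652.

[10] B. Henning, X. Lu, T. Melia and H. Murayama, arXiv:1706.08520.

[11] R. de Mello Koch, P. Rabambi, R. Rabe and S. Ramgoolam, arXiv:1705.06702.

[12] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press (2003).

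[13] M. Kashiwara and M. Vergne, Invent. Math. **44** (1978) 1; R. Howe, *Perspectives on invariant theory*, Israel Math. Conf. Proc. **8** (1995) 1.

[14] D. Fliegner, P. Haberl, M. G. Schmidt and C. Schubert, Annals Phys. **264** (1998) 51.

[15] G. H. Hardy and S. Ramanujan, Proc. London Math. Soc. (2) **16** (1917) 112.

[16] R. C. Read, Math. Ann. **143** (1961) 109; OEIS sequence A001373.

[17] R. Otter, Ann. Math. **49** (1948) 583; P. Flajolet and R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press (2009), Ch. VII.

[18] A. Meir and J. W. Moon, Combinatorica **4** (1984) 61.

[19] C. Chevalley, Amer. J. Math. **77** (1955) 778; R. Steinberg, Trans. Amer. Math. Soc. **112** (1964) 392.

[20] G. Barnich, F. Brandt and M. Henneaux, Phys. Rept. **338** (2000) 439.
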